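\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Wsp}{\mathcal{W}^{\mathfrak{sp}_2}_{\infty}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\br}[3]{[{#1}\,{}_{#2}\,{#3}]}

\title{A short construction of the universal vertex algebra $\cW^{\fr{sp}_2}_{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

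\noindent ABSTRACT. Creutzig, Kovalchuk and Linshaw constructed a $2$-parameter vertex algebra $\Wsp$ which classifies vertex algebras of type $\cW(1^3,2,3^3,4,\dots)$. Their proof solves the Jacobi identities of total weight up to $11$ by computer and continues with a system of recursions. We give a proof that can be checked by hand. Ten structure constants satisfy seven equations, and the nonvanishing of three coefficients shows that these fix the constants up to scaling. Three operator product expansions then present the whole algebra, because its associated graded algebra is controlled by a toroidal Lie conformal algebra. We also make explicit the nondegeneracy condition on which the classification depends, and prove that it is necessary as well as sufficient.

\section{Introduction}

In many families of $\cW$-algebras, the operator product expansions (OPEs) depend algebraically on the rank. Such a family is governed by a single vertex algebra with two parameters and infinitely many generators. The first example is $\cW_\infty$, of type $\cW(2,3,4,\dots)$. It was studied in physics by imposing associativity on a basis of primary fields \cite{GG}, and was constructed by Linshaw \cite{Lin}. The even spin algebra $\cW^{\rm ev}_\infty$ has a parallel history \cite{CGKV,KL}. The value of these objects is that a vertex algebra with the right generators can be recognized from two numbers. The trialities of \cite{CL2} were proved in this way.

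Creutzig, Kovalchuk and Linshaw \cite{CKL} found a third such algebra $\Wsp$, of type
\begin{equation}\label{type}
\cW(1^3,2,3^3,4,5^3,6,\dots).
\end{equation}
Its quotients, together with those of $\cW^{\rm ev}_\infty$, are expected to assemble into all $\cW$-algebras of types $B$, $C$ and $D$. Their construction has four stages. The OPEs of total weight at most $9$ are found by computer. An infinite set of structure constants is then evaluated in closed form, and a system of recursions determines the remaining OPEs. Finally, free generation is deduced from a family of $\cW$-algebras, once these are shown to be weakly generated in low weight. The same strategy has since been applied to the type $\cW(1,2^3,3,4^3,\dots)$ \cite{CKL2}. In type $A$, matrix extensions of $\cW_\infty$ were obtained by interpolation in \cite{GRZ}, which gives existence but not uniqueness.

\subsection{Main result}
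We give a short proof of \cite[Theorem 1.1]{CKL} that uses no computer calculation. The uniqueness and classification statements of that theorem need a hypothesis which is not displayed there, so we state it first.

\begin{definition}\label{def:nondeg}
A vertex algebra with strong generators of type \eqref{type} is nondegenerate if
\begin{enumerate}
\item[(N1)] the ordered monomials in the generators of weight at most $6$ are linearly independent, where the bound refers to the weight of the monomial;
\item[(N2)] the Gram determinant of its invariant bilinear form in weight $3$ is invertible.
\end{enumerate}
\end{definition}

Free generation implies (N1), and simplicity over a field implies (N2). Both conditions are at work in \cite[Section 6]{CKL}. The base computation there compares coefficients of monomials, and it normalizes the leading pole of the weight $3$ fields to be nonzero. The precise classification statement \cite[Theorem 6.2]{CKL} assumes outright that the OPEs of total weight at most $9$ are those of $\Wsp$. Neither condition can be dropped; see Remark \ref{rem:necessary}.

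\begin{theorem}\label{main}
There are a nonzero polynomial $\delta\in\C[c,k]$ and a vertex algebra $\Wsp$ over $R=\C[c,k][\delta^{-1}]$ with the following properties.
\begin{enumerate}
\item It is freely generated of type \eqref{type}, and the generators of weight at most $4$ generate it weakly.
\item The generators of weight $1$ are the currents of $V^k(\fr{sp}_2)$.
\item The generator of weight $2$ is a conformal vector of central charge $c$.
\item Each generator of even weight is $\fr{sp}_2$-invariant.
\item The generators of each odd weight span an adjoint $\fr{sp}_2$-module.
\end{enumerate}
Let $V$ be a vertex algebra over an $R$-algebra $S$, weakly generated in weights at most $4$, with a possibly redundant strong generating set of type \eqref{type} satisfying {\rm(2)--(5)}. Then $V$ is a quotient of $S\otimes_R\Wsp$ if and only if it is nondegenerate. In particular, $\Wsp$ is the only nondegenerate vertex algebra over $R$ with properties {\rm(1)--(5)}.
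\end{theorem}

We define $\Wsp$ by OPEs of total weight at most $8$. Any vertex algebra generated by fields with these OPEs is therefore a quotient, which is the counterpart of \cite[Theorem 6.2]{CKL}. Like \cite[Theorem 1.1]{CKL}, our statement leaves the localization unspecified. The computer calculation of \cite{CKL} yields in addition explicit structure constants and an explicit list of denominators. We do not recover these, and $\delta$ may vanish on finitely many curves that are allowed there.

Two observations make the proof short. First, one never has to solve the Jacobi identities. It is enough to know which products of structure constants occur in a few of them, and that certain coefficients are nonzero. This can be read off at large $c$ and $k$. Second, after filtering by the number of weight $3$ fields, the defining relations become those of a linear object, a toroidal Lie conformal algebra. One cocycle calculation then replaces the recursions.

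Several ingredients are borrowed. Conformal blocks go back to \cite{BPZ}, and their use at large $c$ to linearize a $\cW$-algebra to \cite{BW}. Associativity was applied to rectangular $\cW$-algebras of orthogonal and symplectic type in \cite{CHU}. Lemma \ref{lem:toroidal} is modelled on the description of toroidal Lie algebras as universal central extensions \cite{Ka,MRY}. The cosets we use appear in \cite[Section 5]{CKL}, and the method of taking their large level limit is from \cite{CL1}. Deducing free generation from infinitely many curves is the idea of \cite{Lin}. No result of \cite{CKL} is used.

\subsection{Organization}
Section \ref{sec:VOA} fixes notation and collects what we need about conformal blocks. Section \ref{sec:cosets} describes a family of cosets. Theorem \ref{main} is proved in Section \ref{sec:main}.

\section{Vertex algebras}\label{sec:VOA}

\subsection{Conventions}
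All rings are commutative $\C$-algebras. The vertex algebras in Theorem \ref{main} are graded by conformal weight, $V=\bigoplus_{m\ge0}V[m]$, with $V[0]=S\vac\cong S$. In an ordered monomial, generators of lower weight stand on the left. We write $\br{u}{\lambda}{v}=\sum_{m\ge 0}\lambda^m u_{(m)}v/m!$. Skew-symmetry reads $\br{u}{\lambda}{v}=-\br{v}{-\lambda-\partial}{u}$, and we use the Jacobi identity in the cyclic form
\begin{equation}\label{jacobi}
\br{u_1}{\lambda_1}{\br{u_2}{\lambda_2}{u_3}}+\br{u_2}{\lambda_2}{\br{u_3}{\lambda_3}{u_1}}+\br{u_3}{\lambda_3}{\br{u_1}{\lambda_1}{u_2}}=0,\qquad \lambda_1+\lambda_2+\lambda_3=-\partial .
\end{equation}
Here $\partial$ acts on the whole expression. A derivative produced by the inner bracket of the first term becomes $\partial+\lambda_1=-\lambda_2-\lambda_3$, and similarly for the other terms.

We identify $\fr g=\fr{sp}_2$ with $\C^3$ under the cross product, and write $x\cdot y$ for the standard form. The currents $J^x$ satisfy $\br{J^x}{\lambda}{J^y}=J^{x\times y}-\frac k2(x\cdot y)\lambda$. The irreducible $\fr g$-modules of dimensions $1,3,5$ are called singlets, triplets and quintets. They are the trace, the antisymmetric part and the symmetric traceless part of $\fr g\otimes\fr g$. The conformal vector $L$ is $\fr g$-invariant, so $L_1J^x=0$ and $L_1V[1]=0$.

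When $L_1V[1]=0$, there is a unique symmetric invariant $S$-valued bilinear form on $V$ with $(\vac,\vac)=1$ \cite{Li,R2}. Distinct weight spaces are orthogonal. If $u$ has weight $\Delta$ and $L_1u=0$, the adjoint of $u_{(m)}$ is
\begin{equation}\label{adjoint}
u_{(m)}^\dagger=(-1)^\Delta u_{(2\Delta-2-m)} .
\end{equation}
A graded ideal with zero component in weight $0$ lies in the radical of this form.

\subsection{Primary vectors}
Let $\fr a_+$ and $\fr a_-$ be spanned by the modes $J^x_j,L_j$ with $j>0$ and $j<0$, respectively. Note that $\partial=L_{-1}\in\fr a_-$. A vector is \emph{primary} if $\fr a_+$ kills it. For a $\fr g$-module $E$ placed in weight $\Delta\ge1$, let $M(E)=\mathcal U(\fr a_-)\otimes E$ be the induced module. Let $M(\vac)$ be the vacuum module, in which also $L_{-1}\vac=0$.

These modules are direct sums of the spaces $\phi E$, where $\phi=Y_1\cdots Y_sL_{-1}^i$ runs over ordered monomials, with $i=0$ for the vacuum. Each $Y$ is either an $L_{-j}$ with $j\ge2$, or a $J^x_{-j}$ with $x$ in a fixed orthonormal basis. We call $s$ the \emph{length} of $\phi$, and its weight the \emph{level}. The \emph{Gram matrix} at a given level is the matrix of the map $v\mapsto(\phi^\dagger v)_\phi$. Its entries are polynomials in $c$ and $k$.

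\begin{lemma}\label{lem:asymptotic}
Let $E$ be finite-dimensional. The Gram determinants of $M(E)$ are nonzero. Let $v\in M(E)$ have level $j$, and suppose that the vectors $\phi^\dagger v\in E$ do not depend on $c,k$. Put $c=t$, $k=\tau t$ and let $t\to\infty$.
\begin{enumerate}
\item The coefficient in $v$ of a monomial of length $s$ is $O(t^{-s})$. So $v$ has a limit $v_0\in L_{-1}^jE$, which is determined by $L_1^jv_0=L_1^jv$.
\item A monomial of length one that involves $J$ has coefficient ${\rm const}/k+O(t^{-2})$.
\item If $j\geq 2$, the coefficient of $L_{-j}$ is $\frac{12}{(j^3-j)c}(L_jv-L_jv_0)+O(t^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $t$ and each $Y$ degree one, and $L_{-1}$ degree zero. No central term arises among $L_{-1}$ and the nonnegative modes, so commuting an element of $\fr a_+$ to the right does not raise the degree. Hence the Gram entry for monomials of lengths $s,s'$ has degree at most $s'$ in $t$. By symmetry it has degree at most $s$. If $s=s'$, the power $t^s$ arises only when every $Y^\dagger$ is contracted with a $Y$ through a central term. Its coefficient is therefore a diagonal matrix, whose entries are nonzero multiples of powers of $\tau$.

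Now multiply each unknown of length $s$ by $t^s$. As $t\to\infty$, the system for $v$ tends to a block triangular system with these diagonal blocks. This proves the first assertion and (1). The rows of length one give (2) and (3).
\end{proof}

For a rational function $q(c,k)$ we write $q\sim\alpha/c$ if $tq\to\alpha$ when first $t\to\infty$ and then $\tau\to\infty$. Monomials that involve $J$ or have length at least two do not contribute to such limits.

\begin{lemma}\label{lem:split}
Suppose that the Gram matrices of the modules induced from the primary vectors of $V$ are invertible over $S$ in weights at most $m$. In these weights, $V$ is the direct sum of those modules. In particular, there is a projection $\pi$ onto the primary vectors with kernel $\fr a_-V$.
\end{lemma}

\begin{proof}
By induction, assume this in weights below $m$. Let $M$ be the direct sum of the modules induced from the primary vectors of weight less than $m$, and let $\iota:M\to V$ be the natural map. Given $v\in V[m]$, there is a unique $v'\in M[m]$ such that $\pi(\phi^\dagger v)=\pi(\phi^\dagger\iota v')$ for all $\phi$ of positive level. For the vacuum summand this uses $L_1V[1]=0$. If $Y\in\fr a_+$, then $Y(v-\iota v')$ has weight less than $m$ and is killed by every $\pi\phi^\dagger$, so it vanishes. Thus $v$ is uniquely the sum of a primary vector and the image of an element of $M[m]$.
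\end{proof}

\subsection{Conformal blocks}
For a primary vector $u$ of weight $\Delta$ we have
\begin{equation}\label{ward}
[L_j,u_{(m)}]=\big((\Delta-1)(j+1)-m\big)u_{(m+j)},\qquad [J^x_j,u_{(m)}]=(J^x_0u)_{(m+j)} .
\end{equation}
Let $v$ be primary as well. We use \eqref{ward} in two ways, in the range of weights covered by Lemma \ref{lem:split}.

\begin{enumerate}
\item[(A)] Moving $\phi^\dagger$ to the right expresses $\pi(\phi^\dagger u_{(m)}v)$ through the vectors $\pi(u'_{(m')}v)$, where $u'$ lies in the $\fr g$-module generated by $u$. The coefficients do not depend on $c,k$. So the products of primary vectors are determined by their primary components. Their component in $M(E)$ is a structure constant times a universal expression, called a \emph{block}, to which Lemma \ref{lem:asymptotic} applies.
\item[(B)] Moving $\phi$ to the left expresses $\pi(u_{(m)}\phi v)$ through the same vectors, again with coefficients independent of $c,k$. For example, if $\Delta=3$, then for every $w\in V$,
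\begin{equation}\label{move}
\pi(u_{(m)}L_{-j}w)=(m+2j-2)\,\pi(u_{(m-j)}w),\qquad j\ge1 .
\end{equation}
\end{enumerate}

\section{Cosets with constant $\fr{sp}_2$-level}\label{sec:cosets}

Fix an even integer $N\ge16$ and a symplectic form $\omega$ on $\C^2$. The $\beta\gamma$-system $\cS(N)$ has generators $\psi^u_i$, for $u\in\C^2$ and $1\le i\le N$, with $\br{\psi^u_i}{\lambda}{\psi^v_j}=\omega(u,v)\delta_{ij}$. Its central charge is $-N$. It contains commuting currents of $\fr{so}_N$ at level $-2$ and of $\fr g$ at level $-N/2$.

\begin{lemma}\label{lem:orbifold}
In weights less than $N/2$, the algebra $\cS(N)^{\fr{so}_N}$ has a basis of ordered monomials in generators of type \eqref{type} satisfying {\rm(2)--(5)}. These weight spaces lie in the subalgebra generated by the fields of weight at most $3$, and the invariant form is nondegenerate on them.
\end{lemma}

\begin{proof}
By Weyl's fundamental theorems \cite{W}, the $\mathrm{SO}_N$-invariants of a set of vectors are, in degrees less than $N$, polynomials in the inner products, with no relations. We apply this to the vectors $\partial^p\psi^u$. Put $Q_p^{uv}=\sum_i:\!(\partial^p\psi^u_i)\psi^v_i\!:$, which has weight $p+1$. Modulo derivatives, $Q_p^{uv}\equiv(-1)^pQ_p^{vu}$. So the inner products span a free $\C[\partial]$-module on one triplet for each even $p$ and one singlet for each odd $p$. For $p=0,1$ these are the currents and the conformal vector. This proves the first claim.

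If $\omega(u,v)=1$, then $\br{Q^{uu}_2}{\lambda}{\psi^v_i}=((\lambda+\partial)^2+\partial^2)\psi^u_i$. Hence for even $p\geq 2$, modulo derivatives of quadratics,
\[
(Q_2^{uu})_{(0)}Q_p^{vv}\equiv4\,Q^{uv}_{p+2},\qquad (Q_2^{uu})_{(1)}Q_p^{vv}\equiv(2p+4)\,Q^{uv}_{p+1}.
\]
The second claim follows by induction on $p$. Finally, the Fock form on the even part of $\cS(N)$ is nondegenerate and $\fr{so}_N$-invariant, so its restriction to the invariants is nondegenerate.
\end{proof}

Let $\mathbb F=\C((\epsilon))$ and $\ell=\epsilon^{-2}$. Let $\cC_N$ be the commutant of the diagonal $\fr{so}_N$-currents in $V^\ell(\fr{so}_N)\otimes\cS(N)$, taken over $\mathbb F$. It contains the currents of $\fr g$. The Sugawara construction gives it a conformal vector, and its parameters are
\begin{equation}\label{cN}
k_N=-\frac N2,\qquad c_N=-N+\frac{N(N-1)(N-2)}{(\ell+N-2)(\ell+N-4)} .
\end{equation}

\begin{lemma}\label{lem:coset}
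The conclusions of Lemma \ref{lem:orbifold} hold for $\cC_N$, with $(c,k)=(c_N,k_N)$.
\end{lemma}

\begin{proof}
Let $\cB$ be the $\C[[\epsilon]]$-subalgebra generated by $\cS(N)$ and by $\epsilon$ times the currents of $V^\ell(\fr{so}_N)$. Then $\cB/\epsilon\cB=\mathcal H\otimes\cS(N)$ for a Heisenberg algebra $\mathcal H$. The diagonal currents, multiplied by $\epsilon$, reduce to the generators of $\mathcal H$. Their Gram matrices therefore reduce to those of $\mathcal H$, and are invertible over $\C[[\epsilon]]$. The proof of Lemma \ref{lem:split} shows that $\cB$ is the direct sum of the kernel of their positive modes and the image of their negative modes. So this kernel is a direct summand, and it reduces to $\cS(N)$.

Taking $\fr{so}_N$-invariants, we find that $\cC_N\cap\cB$ has free weight spaces and reduces to $\cS(N)^{\fr{so}_N}$. The currents of $\fr g$ and the conformal vector lie in $\cB$ and reduce to those of $\cS(N)$. Lift the other generators $\fr g$-equivariantly. All three conclusions then lift by Nakayama's lemma.
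\end{proof}

\section{The universal algebra $\Wsp$}\label{sec:main}

\subsection{Set-up}\label{subsec:setup}
We begin with the ring $R$ obtained from $\C[c,k]$ by inverting the finitely many Gram determinants that Lemma \ref{lem:split} can require in weights at most $7$. Along the way we invert finitely many more nonzero polynomials, none of which depends on $V$. The product of all of them is $\delta$.

Until the end of Step 1, $V$ is a nondegenerate vertex algebra over an $R$-algebra $S$, with generators of type \eqref{type} satisfying (2)--(5). We need only assume that their ordered monomials span $V$ in weights at most $7$.

Replace the generators of weights $3,4,5$ by their images under $\pi$. This changes each of them by a polynomial in lower generators. We obtain a primary triplet $W^x$ of weight $3$, a primary singlet $U$ of weight $4$, and a primary triplet $Z^x$ of weight $5$. Let $P^{x,y}$ be the symmetric traceless part of $\pi(W^x_{(-1)}W^y)$.

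Monomials that contain $J$ or $L$ lie in $\fr a_-V$, as do total derivatives. In weights at most $6$, every monomial other than the generators of weight $3$ to $6$ and the products $:\!W^xW^y\!:$ is a multiple of a standard basis vector of $M(\vac)$, $M(W)$, $M(U)$ or $M(Z)$. By (N1) and Lemma \ref{lem:split}, the primary vectors in these weights therefore have the following $S$-basis:
\[
\vac;\qquad W;\qquad U;\qquad Z;\qquad \text{the quintet $P$ and two singlets of weight $6$}.
\]
In weight $7$, the quotient $V/\fr a_-V$ is spanned by the generators of weight $7$, the products $:\!W^xU\!:$, and the products $:\!(\partial W^x)W^y\!:$. The last are antisymmetric in $x,y$ modulo derivatives. So the primary vectors of weight $7$ form a sum of triplets.

By $\fr g$-symmetry there are ten constants in $S$ such that
\begin{equation}\label{constants}
\begin{split}
\pi\br{W^x}{\lambda}{W^y}&=(x\cdot y)(n\lambda^5\vac+b\lambda U)+a\lambda^2W^{x\times y}+d\,Z^{x\times y},\\
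\pi\br{W^x}{\lambda}{U}&=f\lambda^3W^x+g\lambda Z^x,\\
\pi\br{W^x}{\lambda}{Z^y}&=z\lambda^4W^{x\times y}+h\lambda^3(x\cdot y)U+e\lambda^2Z^{x\times y}+r\lambda P^{x,y}+\cdots .
\end{split}
\end{equation}
The dots stand for singlets of weight $6$ and triplets of weight $7$. The last line has no vacuum term, since $Z$ is orthogonal to $\partial^2W$. We have $(W^x,W^y)=-120\,n\,(x\cdot y)$, and $W$ is orthogonal to $M(\vac)$. So (N2) says that $n$ is invertible.

The omitted primary vectors have no quintet descendants in weights at most $7$. By (A), the ten constants therefore determine
\begin{equation}\label{three}
\br{W^x}{\lambda}{W^y},\qquad \br{W^x}{\lambda}{U},\qquad \text{the symmetric traceless part of }\br{W^x}{\lambda}{Z^y}
\end{equation}
as sums of blocks on $\vac,W,U,Z,P$. They also express $P^{x,y}$ as the symmetric traceless part of $:\!W^xW^y\!:$ minus a sum of blocks on $\vac,W,U,Z$.

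\subsection{Step 1: the ten constants}
We first record the leading terms of the blocks. By \eqref{ward}, $L_1W_{(m)}v=(4-m)W_{(m+1)}v$ for primary $v$. Together with Lemma \ref{lem:asymptotic}(1), this gives the limits
\begin{equation}\label{limits}
\begin{split}
\br{W^x}{\lambda}{W^y}&\to(x\cdot y)\big(n\lambda^5\vac+b(\lambda+\tfrac12\partial)U\big)+a(\lambda^2+\lambda\partial+\tfrac27\partial^2)W^{x\times y}+d\,Z^{x\times y},\\
\br{W^x}{\lambda}{U}&\to f(\lambda^3+\lambda^2\partial+\tfrac37\lambda\partial^2+\tfrac1{14}\partial^3)W^x+g(\lambda+\tfrac25\partial)Z^x .
\end{split}
\end{equation}
Here the ten constants are held fixed, and only the blocks vary with $c,k$. Next, \eqref{ward} gives
\[
L_jW^x_{(5-j)}W^y=360(j-1)n(x\cdot y)\vac,\qquad L_2W^x_{(0)}W^y=12aW^{x\times y},\qquad L_3W^x_{(0)}U=48fW^x .
\]
Moreover $L_2\partial^2W=18W$ and $L_3\partial^3W=72W$. By Lemma \ref{lem:asymptotic}(3), the following terms occur at order $1/c$:
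\begin{align}
\tfrac{120\,n}{c}(x\cdot y)(\lambda+\tfrac12\partial)(\lambda^2+\lambda\partial+\tfrac25\partial^2)L\quad&\text{in }\br{W^x}{\lambda}{W^y},\label{t1}\\
\tfrac2c\big(12-\tfrac27\cdot18\big)a\,L_{-2}W^{x\times y}=\tfrac{96\,a}{7c}L_{-2}W^{x\times y}\quad&\text{in }W^x_{(0)}W^y,\label{t2}\\
\tfrac1{2c}\big(48-\tfrac1{14}\cdot72\big)f\,L_{-3}W^x=\tfrac{150\,f}{7c}L_{-3}W^x\quad&\text{in }W^x_{(0)}U.\label{t3}
\end{align}
In particular, the coefficient of $L$ in the vacuum block of $W_{(3)}W$ is nonzero. We invert it in $R$.

\begin{lemma}\label{lem:seven}
After a further finite localization, there are $\alpha_i,\beta_i,\gamma_i\in R$, independent of $V$, such that
\begin{gather}
dr=\gamma_1a,\qquad dh=\gamma_2ab,\qquad de=\gamma_3bg+\gamma_4ad,\label{e1}\\
bf=\alpha_1n+\beta_1a^2,\qquad dz=\alpha_2n+\beta_2a^2,\label{e2}\\
gr=\gamma_5f,\qquad gz=\tfrac32\gamma_2af,\label{e3}
\end{gather}
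and such that $\gamma_1$, $\alpha_2$ and $\gamma_5$ are invertible.
\end{lemma}

\begin{proof}
Apply $\pi$ to the Jacobi identity \eqref{jacobi} for $W^{x_1},W^{x_2},W^{x_3}$. Since $\pi\partial=0$, we now have $\lambda_1+\lambda_2+\lambda_3=0$. Each inner bracket is a sum of blocks on $\vac,W,U,Z$ with factors $n,a,b,d$. By (B), the outer bracket reduces to products of $W$ with $\vac,W,U,Z$. The components along $P$, $U$, $Z$, $W$ are therefore linear relations among
\[
(dr,\ a),\qquad(dh,\ ab),\qquad(de,\ bg,\ ad),\qquad(bf,\ dz,\ a^2,\ n),
\]
respectively. Their coefficients lie in $R$, do not depend on $V$, and have finite limits as $t\to\infty$. To solve for an unknown, it suffices to see that its coefficient has a nonzero limit.

First let $x_1,x_2,x_3$ be an oriented orthonormal basis. By \eqref{constants} and \eqref{limits}, the limiting coefficients of $dr$ and $dh$ are
\[
\sum_i\lambda_iP^{x_i,x_i}\qquad\text{and}\qquad\sum_i\lambda_i^3\,U=3\lambda_1\lambda_2\lambda_3\,U .
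\]
Both are nonzero, which gives the first two equations of \eqref{e1}. The terms $\partial^jW$ of the inner bracket contribute nothing along $P$, because $\br{W}{\lambda}{W}$ has weight at most $5$. So the leading coefficient of $a$ comes from \eqref{t2}. By \eqref{move}, $\br{W^x}{\lambda}{L_{-2}W^y}$ has component $3\lambda P^{x,y}$ along $P$. Hence $\gamma_1\sim-288/(7c)$.

Next let $x_1$ and $x_2=x_3$ be orthogonal unit vectors. The limiting coefficient of $de$ is $(\lambda_3^2-\lambda_2^2)Z^{x_1}\neq0$, which completes \eqref{e1}. For the component along $W^{x_1}$, put
\[
p_1=(\lambda_2-\lambda_3)\lambda_1^3,\qquad p_2=(\lambda_2-\lambda_3)\lambda_1\lambda_2\lambda_3 .
\]
The limiting coefficients of $bf$ and $dz$ are $\frac12p_1$ and $\lambda_3^4-\lambda_2^4=p_1-2p_2$. These are linearly independent, which gives \eqref{e2}. By \eqref{t1} and $\pi\br{W}{\lambda}{L}=3\lambda W$, the coefficient of $n$ is $\sim\frac{180}{c}(\frac25p_1-p_2)$. Comparing coefficients of $p_2$ gives $\alpha_2\sim-90/c$.

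Now let $X=W^x$ for a unit vector $x$, and consider
\[
X_{(2)}X_{(0)}U-X_{(0)}X_{(2)}U=\sum_i\binom2i(X_{(i)}X)_{(2-i)}U .
\]
By skew-symmetry and (B), the image of the right side under $\pi$ reduces to products of the singlet $U$ with $\vac,W,U,Z$. So it has no component along $P$. On the left, the component along $P$ is a combination of $gr$ and $f$. By \eqref{limits} and \eqref{move}, the coefficient of $gr$ tends to $\frac25\cdot2\,P^{x,x}$.

As before, the terms $\partial^jW$ do not contribute to the coefficient of $f$. The vector $X_{(2)}U$ has level one in $M(W)$, so its other terms involve $J$. In $X_{(0)}U$, the monomials of length one without $J$ are $L_{-3}$ and $L_{-2}L_{-1}$. By \eqref{move}, the components along $P$ of $X_{(2)}L_{-3}X$ and $X_{(2)}L_{-2}L_{-1}X$ are $6P^{x,x}$ and $0$. With \eqref{t3}, this gives $gr=\gamma_5f$, where
\[
\gamma_5\sim-\tfrac54\cdot6\cdot\tfrac{150}{7c}=-\tfrac{1125}{7c}.
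\]
Thus $\gamma_1,\alpha_2,\gamma_5$ are nonzero, and we invert them.

Finally, write $(W^x,W^y)=n_3(x\cdot y)$, $(U,U)=n_4$ and $(Z^x,Z^y)=n_5(x\cdot y)$. By \eqref{adjoint}, $W_{(m)}^\dagger=-W_{(4-m)}$. Applying this to $(W_{(1)}W,U)$, $(W_{(0)}W,Z)$ and $(W_{(1)}U,Z)$ gives
\begin{equation}\label{sym}
bn_4=-6fn_3,\qquad dn_5=24zn_3,\qquad gn_5=-6hn_4 .
\end{equation}
Hence $24gzn_3=-6dhn_4=-6\gamma_2abn_4=36\gamma_2afn_3$. Since $n_3=-120n$ is invertible, the last equation of \eqref{e3} follows.
\end{proof}

\begin{proposition}\label{prop:rigid}
The constants $a,b,d$ are invertible. After $W,U,Z$ are rescaled so that $a=b=d=1$, the other seven constants are the images of elements of $R$ that do not depend on $V$.
\end{proposition}

\begin{proof}
We first show that $f$ and $g$ generate the unit ideal. Suppose that both lie in a maximal ideal $\fr m$. In $V/\fr mV$, the field $U$ commutes with $W$ by (A), and it commutes with $J$ because it is a primary singlet. For a unit vector $x$, the product $W^x_{(3)}W^x$ is an invertible multiple of $L$ plus a polynomial in the currents. So $U$ commutes with $L$, and $4U=L_0U=0$. This contradicts (N1).

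By \eqref{e3}, both $f$ and $g$ annihilate $\gamma_5z-\frac32\gamma_2ar$, so this element is zero. Multiplying it by $d$ and using \eqref{e1} and \eqref{e2}, we obtain
\[
n=\kappa a^2,\qquad\kappa=\frac{\frac32\gamma_1\gamma_2-\gamma_5\beta_2}{\gamma_5\alpha_2}\in R .
\]
Since $n$ is invertible, so is $a$. Then $d$ and $r$ are invertible, as $dr=\gamma_1a$. Now $gr=\gamma_5f$ shows that $f$ and $g$ generate the same ideal, so both are invertible. By \eqref{sym}, $b$ is invertible.

Rescale $W$ to make $a=1$, and then $U$ and $Z$ to make $b=d=1$. The equations become
\[
n=\kappa,\quad r=\gamma_1,\quad h=\gamma_2,\quad f=\alpha_1\kappa+\beta_1,\quad z=\alpha_2\kappa+\beta_2,\quad g=\gamma_5f/\gamma_1,\quad e=\gamma_3g+\gamma_4 .\qedhere
\]
\end{proof}

\subsection{Step 2: induction}
For any finite set of generators and any bounds on the orders of their poles, there is a free vertex algebra with these bounds \cite{R1}. So we may define vertex algebras by generators and relations.

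\begin{definition}\label{def:W}
Let $\Wsp$ be the vertex algebra over $R$ with generators $J^x,L,W^x,U,Z^x$ of weights $1,2,3,4,5$, and with the following relations.
\begin{enumerate}
\item Products of two generators vanish when their weight is negative.
\item The fields $J,L$ have the affine and Virasoro OPEs with parameters $k,c$, and $J$ is primary of weight $1$ for $L$. The fields $W,U,Z$ are primary of the stated weights, and form a triplet, a singlet and a triplet.
\item The three OPEs \eqref{three} hold, with the constants of Proposition \ref{prop:rigid}. Here $P$ abbreviates the normally ordered polynomial described after \eqref{three}.
\end{enumerate}
\end{definition}

The relations are homogeneous, so $\Wsp$ is graded by weight, and $L$ is a conformal vector. We do not need to check that the relations are consistent, since Step 3 will show this. By Proposition \ref{prop:rigid}, every $V$ as in Subsection \ref{subsec:setup} receives a homomorphism
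\begin{equation}\label{universal}
S\otimes_R\Wsp\longrightarrow V
\end{equation}
whose image contains the generators of weight at most $5$. The next lemma bounds the size of $\Wsp$.

\begin{lemma}\label{lem:toroidal}
Let $\fr L$ be a Lie conformal algebra over $R$ generated by elements $A_1^x$, linear in $x\in\fr g$. Suppose that
\begin{equation}\label{toroidal}
\br{A_i^x}{\lambda}{A_j^y}=A_{i+j}^{x\times y}+(x\cdot y)\Big(\lambda+\frac{i}{i+j}\partial\Big)K_{i+j}
\end{equation}
holds for $i=j=1$ and some $A_2^x,K_2$. Suppose also that $K_2$ commutes with $A_1$, and that the symmetric traceless part of $\br{A_1^x}{\lambda}{A_2^y}$ is zero. Then there are elements $A_m^x$ and central elements $K_m$, for $m\ge2$, such that \eqref{toroidal} holds for all $i,j\geq 1$. In particular, the $A_m^x$ and $K_m$ span $\fr L$ over $R[\partial]$.
\end{lemma}

\begin{proof}
Let $m\geq3$, and assume that all brackets whose indices add up to less than $m$ have the stated form.

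We first treat the brackets involving $K_i$. Let $i+j=m$. If $j\ge2$, then $A_j$ and $K_j$ are products of $A_1$ and $A_{j-1}$, so they commute with $K_i$. It remains to show that $C(\lambda)=\br{A_1^x}{\lambda}{K_{m-1}}$ vanishes for unit vectors $x$. For $m=3$ this is assumed. For $m\geq4$, apply \eqref{jacobi} to $A_1^x,A_{m-2}^x,A_1^x$. The middle term involves only $\br{A_{m-2}}{\lambda_2}{K_2}=0$. Eliminating $\lambda_2$ from the other two gives
\[
\big(\partial+\lambda_1+(m-1)\lambda_3\big)C(\lambda_1)=\big(\partial+(m-1)\lambda_1+\lambda_3\big)C(\lambda_3).
\]
If $C\neq0$ has degree $p$, its leading coefficient is therefore killed by the polynomial
\[
(\lambda_1+(m-1)\lambda_3)\lambda_1^p-((m-1)\lambda_1+\lambda_3)\lambda_3^p .
\]
This polynomial is nonzero and has rational coefficients, which is a contradiction. So $C=0$.

Now write
\[
\br{A_i^x}{\lambda}{A_{m-i}^y}=B_i(\lambda)(x,y)+(x\cdot y)T_i(\lambda),\qquad 1\le i\le m-1,
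\]
where the bilinear map $B_i(\lambda)$ is traceless. Skew-symmetry says
\begin{equation}\label{skew}
B_i(\lambda)(x,y)=-B_{m-i}(-\lambda-\partial)(y,x),\qquad T_i(\lambda)=-T_{m-i}(-\lambda-\partial).
\end{equation}
Let $i+j+l=m$. In the Jacobi identity for $A_i,A_j,A_l$, the $K$-terms of the inner brackets drop out by the previous paragraph. For $A_i^x,A_j^x,A_l^y$ the identity reads
\[
B_i(\lambda_1)(x,x\times y)=B_j(\lambda_2)(x,x\times y).
\]
The tensors $x\otimes(x\times y)$ span the traceless part of $\fr g\otimes\fr g$, and $\lambda_1,\lambda_2$ are independent. Taking $j=1$, we see that $B_i(\lambda)=B$ is independent of $i$ and $\lambda$ for $i\le m-2$. This map $B$ is antisymmetric, by hypothesis if $m=3$, and by \eqref{skew} with $i=2$ if $m\ge4$. Then \eqref{skew} gives $B_{m-1}=B$ as well. Define $A_m$ by $B(x,y)=A_m^{x\times y}$.

For an oriented orthonormal basis, the Jacobi identity now reads $T_i(\lambda_1)+T_j(\lambda_2)+T_l(\lambda_3)=0$. By \eqref{skew}, this means
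\[
T_i(\lambda_1)+T_j(\lambda_2)=T_{i+j}(\lambda_1+\lambda_2),\qquad i+j<m .
\]
The case $i=j=1$ shows that $T_1(\lambda)=\lambda K_m+K'$ for some $K_m,K'$. By induction on $i$, $T_i(\lambda)=\lambda K_m+iK'$. Finally, \eqref{skew} gives $mK'=\partial K_m$, which is \eqref{toroidal}.
\end{proof}

In $\Wsp$, put $W^3=W$. For $m\geq 2$, let $W^{2m+1}$ be the triplet part of $W_{(0)}W^{2m-1}$, and let $W^{2m}$ be the singlet part of $W_{(1)}W^{2m-1}$. The fields $J,L,W^3,W^4,\dots$ are of type \eqref{type} and satisfy (2)--(5).

\begin{proposition}\label{prop:span}
The algebra $\Wsp$ is weakly generated by $J,L,W$, and it is spanned over $R$ by the ordered monomials in $J,L,W^3,W^4,\dots$ and their derivatives.
\end{proposition}

\begin{proof}
Let $\cF_m$ be the span of all iterated products of $\vac,J,L,W$ in which $W$ occurs at most $m$ times. Since $b=d=1$, the first OPE in \eqref{three} shows that $U,Z\in\cF_2$, and then $P\in\cF_2$. So $J,L,W$ generate $\Wsp$. Every product of $\cF_i$ with $\cF_j$ lies in $\cF_{i+j}$. Hence $\gr\Wsp=\bigoplus_m\cF_m/\cF_{m-1}$ is a vertex algebra, generated by $J$, $L$ and the class $A_1$ of $W$.

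We check the hypotheses of Lemma \ref{lem:toroidal} in $\gr\Wsp$. Only the blocks on $U$ and $Z$ survive in the bracket of $A_1$ with itself. By skew-symmetry they have the form \eqref{toroidal}. Here $K_2$ is the class of $U$, and $A_2^x$ is the class of $Z^x+\eta J^x_{-1}U$ for some $\eta\in R$. The right sides of the other two OPEs in \eqref{three} lie in $\cF_2$, so they vanish in $\cF_3/\cF_2$. Thus $K_2$ commutes with $A_1$, and $Z$ contributes nothing to the symmetric traceless part of $\br{A_1^x}{\lambda}{A_2^y}$. Neither does $J_{-1}U$, because for $m\geq 0$,
\[
W^x_{(m)}J^y_{-1}U\equiv W^{x\times y}_{(m-1)}U\pmod{\cF_2}.
\]

So the Lie conformal algebra $\fr L$ generated by $A_1$ is spanned over $R[\partial]$ by the $A_m$ and $K_m$. These are nonzero rational multiples of the classes of $W^{2m+1}$ and $W^{2m}$ in $\cF_m/\cF_{m-1}$. The brackets with $J$ and $L$ preserve $R[\partial]A_1$, so they preserve $\fr L$. Therefore the $R[\partial]$-span of $\vac,J,L$ and $\fr L$ is a Lie conformal algebra which generates $\gr\Wsp$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials span $\gr\Wsp$. By induction on $m$, their lifts span each $\cF_m$.
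\end{proof}

\subsection{Step 3: free generation}

\begin{proposition}\label{prop:free}
The monomials of Proposition \ref{prop:span} form an $R$-basis of $\Wsp$. The invariant form has nonzero Gram determinant in every weight.
\end{proposition}

\begin{proof}
Fix a weight $m$. By \eqref{cN}, $c_N$ is transcendental over $\C$. So a polynomial in $c,k$ vanishes at $(c_N,k_N)$ only if it is divisible by $k+N/2$. For a nonzero polynomial this happens for finitely many $N$. In particular, for all large even $N$, evaluation at $(c_N,k_N)$ makes $\mathbb F$ an $R$-algebra.

By Lemma \ref{lem:coset}, $\cC_N$ satisfies the assumptions of Subsection \ref{subsec:setup}. If $N>2m$, the same lemma shows that the map \eqref{universal} from $\mathbb F\otimes_R\Wsp$ to $\cC_N$ is surjective in weight $m$. It also shows that $\dim\cC_N[m]$ equals the number of ordered monomials of weight $m$. Since these monomials span $\Wsp[m]$, their images form a basis of $\cC_N[m]$.

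The coefficients of any $R$-linear relation among the monomials therefore vanish at $(c_N,k_N)$ for all large even $N$, so they are zero. The Gram determinant in weight $m$ specializes to that of $\cC_N[m]$, which is nonzero.
\end{proof}

\subsection{Quotients of $\Wsp$}
As a last localization, we invert the Gram determinants of $\Wsp$ in weights at most $6$.

\begin{proof}[Proof of Theorem \ref{main}]
Properties (1)--(5) follow from Definition \ref{def:W} and Propositions \ref{prop:span} and \ref{prop:free}. By the choice of $R$, the algebra $\Wsp$ is nondegenerate.

Let $V$ be as in the theorem. If $V$ is nondegenerate, the image of \eqref{universal} contains the generators of weight at most $4$, so this map is surjective.

Conversely, suppose that $V$ is a quotient of $S\otimes_R\Wsp$. The kernel is zero in weight $0$, so it lies in the radical of the invariant form. It is therefore zero in weights at most $6$, and (N2) holds. In each of these weights, the ordered monomials of $V$ span a free module whose rank is their number. So they form a basis, and (N1) holds.

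Finally, suppose that $V$ is nondegenerate and freely generated. In each weight, \eqref{universal} is then a surjection between free modules of the same finite rank. Hence it is an isomorphism.
\end{proof}

\begin{remark}\label{rem:necessary}
Without Definition \ref{def:nondeg}, the uniqueness and classification statements fail for generic $(c,k)$, so no localization restores them.
\begin{enumerate}
\item By Propositions \ref{prop:span} and \ref{prop:free}, $\gr\Wsp$ is freely generated and has properties {\rm(1)--(5)}, with the same $c$ and $k$. It satisfies {\rm(N1)}, but it has $n=0$, so it is not isomorphic to $\Wsp$.
\item The vertex algebra $M(\vac)$ generated by $J$ and $L$ has the redundant strong generating set $\{\partial^{2i}J^x,\partial^{2i}L\mid i\ge0\}$. This set is of type \eqref{type} and satisfies {\rm(2)--(5)}. The algebra satisfies {\rm(N2)} but not {\rm(N1)}, so it is not a quotient of $\Wsp$.
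\end{enumerate}
\end{remark}

\end{document}
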